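# An expansion formula for Euler products over an arbitrary lattice of hooks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A box with arm $a$ and leg $l$ determines two *hook vectors*, $(a+1,-l)$ and $(-a,l+1)$. We prove a $(q,t)$-Nekrasov–Okounkov formula in which only the hook vectors lying in a subgroup $L$ of $\mathbb Z^2$ are retained, where $L$ is *any* subgroup. For the lattices $i\equiv j \pmod r$ we also obtain an elliptic product formula with a prescribed $r$-core. It establishes the elliptic conjecture of Walsh and Warnaar and the remaining case $r=2$ of their $(q,t)$-conjecture. As an application we compute the generating series of the invariant punctual Hilbert schemes of the plane for every finite diagonal group, which proves a conjecture of Gusein-Zade, Luengo and Melle-Hernández. Finally we give a refinement with one variable for each class of $\mathbb Z^2/L$. The Main Theorem is derived from an identity of Ruijsenaars and from Waelder's formula for the elliptic genus of the Hilbert scheme.

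**Summary**

§1. Introduction. The Main Theorem. Further results.
§2. First consequences and specializations.
§3. Proof of the elliptic formula.
§4. Proof of the Main Theorem.
§5. The coloured formula.
§6. The elliptic weight for other lattices.

## 1. Introduction

Write $E(x)=\prod_{m\ge1}(1-x^m)$ and let $\mathcal P$ be the set of partitions. The main result of Han's paper [Ha08] is the hook length expansion
$$\sum_{\lambda\in\mathcal P}x^{|\lambda|}\prod_{v\in\lambda}\Bigl(1-\frac{\beta}{h_v^2}\Bigr)=E(x)^{\beta-1},\tag{1.1}$$
found earlier by Nekrasov and Okounkov [NO06] and by Westbury [We06]. It has since been extended in three ways.

- Han [Ha10] restricted the product to the hook lengths divisible by $r$.
- After the $q$-analogue of [DH11; INRS12], a $(q,t)$-analogue was proved by Rains and Warnaar [RW18] and by Carlsson and Rodriguez Villegas [CRV18].
- An elliptic analogue, conjectured by Li, Liu and Zhou [LLZ06], was proved by Waelder [Wa08].

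Walsh and Warnaar [WW20, Conjectures 8.1 and 8.2] proposed to combine the first extension with each of the other two. Albion Ferlinc and Wen [AW25] proved Conjecture 8.1 for $r\ge3$, using wreath Macdonald polynomials. To our knowledge the case $r=2$ and the elliptic Conjecture 8.2 have remained open. We prove both, and show that divisibility of the hook length can be replaced by membership in an arbitrary lattice.

The boxes of $\lambda$ are the pairs $(i,j)$ with $j\ge0$ and $0\le i<\lambda_{j+1}$. The arm $a_v$ counts the boxes to the right of $v$ and the leg $l_v$ counts those above it, so that $h_v=a_v+l_v+1$. The *hook vectors* of $v$ are
$$(a_v+1,\,-l_v)\qquad\text{and}\qquad(-a_v,\ l_v+1).$$
For a subgroup $L\subset\mathbb Z^2$, let $W_L(\lambda)$ be the multi-set of hook vectors of $\lambda$ that lie in $L$. The lattice
$$L_r=\{(i,j):i\equiv j \pmod r\}$$
contains both hook vectors of $v$ if $r\mid h_v$, and neither of them otherwise. A lattice not containing $(1,1)$ retains at most one of the two.

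Let $N$ be the index of $L$. Let $A$ and $B$ be the least positive integers such that $(A,0)\in L$ and $(0,B)\in L$. Each of these three numbers may be infinite, and a power with infinite exponent is read as $0$. Put
$$C_L=\sum_{\substack{i,j\ge1\\(i,j)\in L}}q^it^j,\qquad D_L=\sum_{\substack{i,j\ge1\\(i,-j)\in L}}x^{i+j},\qquad g(z)=\frac z{1-z},$$
$$\rho(z)=\frac{1-yz}{1-z}=1+(1-y)g(z).$$
As usual, $\operatorname{Exp}F=\exp\sum_{n\ge1}F^{[n]}/n$, where $F^{[n]}$ is obtained from $F$ by raising every variable to the $n$-th power. Thus $\operatorname{Exp}$ turns a sum of monomials $u$ into the product of the factors $1/(1-u)$.

**Theorem 1.1 [Main].** *For every subgroup $L$ of $\mathbb Z^2$ we have, in $\mathbb Q(q,t)[y][[x]]$,*
$$\sum_{\lambda\in\mathcal P}x^{|\lambda|}\prod_{(i,j)\in W_L(\lambda)}\frac{1-yq^it^j}{1-q^it^j}=\frac{\operatorname{Exp}F_L}{E(x)},\tag{1.2}$$
*where*
$$F_L=\frac{1-y}{1-yx^N}\Bigl((1-y)\,x^NC_L+(1-x^N)\bigl(g(x^A)g(q^A)+g(x^B)g(t^B)-D_L\bigr)\Bigr).$$

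All these identities are limits of elliptic identities for the lattices $L_r$. Define
$$\theta(z;p)=\prod_{k\ge0}(1-p^kz)(1-p^{k+1}/z),\qquad \phi(z)=\phi(z;p)=\frac{\theta(yz;p)}{\theta(z;p)},$$
$$\Phi(z)=y^{-1}\phi(z)\,\phi(qt/z).$$
For fixed $r\ge1$ put $q_c=q^{r-c}t^{-c}$ and $t_c=1/q_{c+1}$, so that $q_ct_c=qt$. Define rational functions $e_k(q,t,y)$ by
$$\mathcal E(q,t,y;p)=y^{-1}\sum_{c=0}^{r-1}\phi(q_c)\phi(t_c)=\sum_{k\ge0}e_k\,p^k.$$
Let $\mathcal P_\omega$ be the set of partitions with $r$-core $\omega$.

**Theorem 1.2 [elliptic formula].** *For every $r\ge1$ and every $r$-core $\omega$ we have*
$$\sum_{\lambda\in\mathcal P_\omega}X^{(|\lambda|-|\omega|)/r}\prod_{v\in\lambda,\ r\mid h_v}\Phi(q^{a_v+1}t^{-l_v})=\operatorname{Exp}\Bigl(\sum_{d\ge1}\sum_{k\ge0}e_{dk}\,X^dp^k\Bigr).\tag{1.3}$$

The subscript $dk$ is a product. The case $r=1$ is Waelder's theorem [Wa08, Theorem 12], written in terms of partitions in [RW18, Appendix A]. We use that case without proof.

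Two consequences of the Main Theorem deserve separate mention. They are proved in §2.

**Corollary 1.3.** *If $L$ has finite index, then for every complex number $z$*
$$\sum_{\lambda\in\mathcal P}x^{|\lambda|}\prod_{(i,j)\in W_L(\lambda)}\Bigl(1+\frac z{i-j}\Bigr)=\frac{E(x^N)^{z^2/N}\,E(x^B)^{z/B}}{E(x)\,E(x^A)^{z/A}}.\tag{1.4}$$

The denominators $i-j$ are the signed hook lengths $\pm h_v$. Identity (1.1) is the case $L=\mathbb Z^2$, $\beta=z^2$.

**Corollary 1.4.** *Let $d_L(\lambda)$ be the number of boxes $v\in\lambda$ with $l_v>0$ and $(a_v+1,-l_v)\in L$. For every $L$,*
$$\sum_{\lambda\in\mathcal P}x^{|\lambda|}y^{d_L(\lambda)}=\frac1{E(x)}\operatorname{Exp}\Bigl(\frac{(y-1)(1-x^N)}{1-yx^N}\,D_L\Bigr).\tag{1.5}$$

For the lattice $i+j\equiv0\pmod 3$ this is the conjecture of Gusein-Zade, Luengo and Melle-Hernández [GLM10], on which Castro and Ross [CR19] obtained partial results.

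In §5 we refine (1.2) by counting the boxes in each class modulo $L$ separately. In §6 we exhibit an obstruction to extending Theorem 1.2 beyond the lattices $L_r$.

## 2. First consequences and specializations

*2.1. Specialization for $q,t\to1$.* Let $L$ have finite index. Then $(1-q^A)(1-t^B)C_L$ is a sum of $AB/N$ monomials. Put $q=e^\varepsilon$, $t=e^{-\varepsilon}$, $y=e^{\varepsilon z}$ and let $\varepsilon\to0$. The factor $\rho(q^it^j)$ tends to $1+z/(i-j)$, and $F_L^{[n]}$ tends to
$$-\frac{z^2}Ng(x^{nN})+\frac zAg(x^{nA})-\frac zBg(x^{nB}).$$
Since $\exp\sum_n g(x^n)/n=1/E(x)$, Corollary 1.3 follows.

*Example 2.1.* Let $L$ be given by $i+j\equiv0\pmod3$. Let $\epsilon_v\in\{0,1,-1\}$ be congruent to $l_v-a_v$ modulo $3$. Then (1.4) reads
$$\sum_{\lambda\in\mathcal P}x^{|\lambda|}\prod_{v\in\lambda}\Bigl(1+\frac{\epsilon_vz}{h_v}\Bigr)=\frac{E(x^3)^{z^2/3}}{E(x)}.$$
The partitions $(4)$, $(3,1)$, $(2,2)$ have the weights
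$$(1+\tfrac z3)(1-\tfrac z2),\qquad(1-\tfrac z4)(1-\tfrac z2),\qquad1-\tfrac{z^2}4,$$
and conjugation changes the sign of $z$. The five weights add up to $5-z^2/3$, which is the coefficient of $x^4$ on the right.

*2.2. Specialization for $q=t=0$.* In (1.2) let first $t$ and then $q$ tend to $0$. The factor of a hook vector $(i,j)$ tends to $y$ if $j<0$, and to $1$ otherwise. This gives Corollary 1.4.

We recall its geometric meaning [ES87; Na99; GLM10]. Let the torus $T=(\mathbb C^*)^2$ act on $\mathbb C^2$ so that the coordinate functions have the characters $q$ and $t$. The $T$-fixed points of the smooth variety $\mathrm{Hilb}^n(\mathbb C^2)$ are indexed by the partitions of $n$. The cotangent characters at $\lambda$ are the monomials $q^it^j$, where $(i,j)$ runs over the hook vectors of $\lambda$.

Let $\Gamma\subset T$ be the subgroup with character group $\mathbb Z^2/L$. The fixed locus $\mathrm{Hilb}^n(\mathbb C^2)^\Gamma$ is smooth, and its cotangent characters at $\lambda$ are given by $W_L(\lambda)$. The invariant subschemes supported at the origin form a union of Białynicki-Birula cells, one of dimension $d_L(\lambda)$ for each $\lambda$. With $y$ the class of the affine line, (1.5) is therefore the generating series of the classes of the invariant punctual Hilbert schemes.

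For the lattice of Example 2.1 we have $D_L=(x^2+x^4+x^6)/(1-x^3)^2$. The right side of (1.5) becomes
$$\operatorname{Exp}\frac{x+yx^2+x^3}{1-yx^3}=\prod_{k\ge1}\frac1{(1-y^{k-1}x^{3k-2})(1-y^kx^{3k-1})(1-y^{k-1}x^{3k})},$$
which is the product conjectured in [GLM10]. For $i+2j\equiv0\pmod5$ we find
$$\operatorname{Exp}\frac{x+x^2+yx^3+yx^4+x^5}{1-yx^5},$$
in agreement with the 25 terms tabulated there.

Formula (1.5) was known for $L_r$ [GLM10] and for the quasihomogeneous Hilbert schemes, where $L$ has rank one [BF12; BFN13]. See also [Ga26] for groups generated by one reflection. P. Johnson has conjectured in lectures a product formula for general cyclic groups; we know of no published account of it.

*2.3. Specialization for $L=L_r$.* The next lemma is also needed in §4.

**Lemma 2.1.** *We have $\sum_{c=0}^{r-1}g(q_c)g(t_c)=C_{L_r}$, and*
$$\sum_{c=0}^{r-1}\rho(q_c)\rho(t_c)=r+(1-y)\bigl(g(q^r)+g(t^r)-r+1\bigr)+(1-y)^2C_{L_r}.$$

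*Proof.* As $g(z)+g(1/z)=-1$, we have $\sum_c(g(q_c)+g(t_c))=g(q^r)+g(t^r)-r+1$. The identity $g(z)g(z')=g(zz')(1+g(z)+g(z'))$ now gives
$$\sum_cg(q_c)g(t_c)=g(qt)\bigl(1+g(q^r)+g(t^r)\bigr)=C_{L_r}.$$
The second formula follows by expanding $\rho=1+(1-y)g$. ∎

**Corollary 2.2.** *Conjectures 8.1 and 8.2 of [WW20] hold for every $r\ge1$.*

*Proof.* We have $\theta(1/z;p)=-\theta(z;p)/z$. Hence the substitution $(t,y)\mapsto(1/t,u)$ turns the weight of a box in (1.3) into
$$\frac{\theta(uq^{a+1}t^l;p)\,\theta(u^{-1}q^at^{l+1};p)}{\theta(q^{a+1}t^l;p)\,\theta(q^at^{l+1};p)}.$$
Conjecture 8.2 asserts that the resulting sum does not depend on $\omega$, and this is visible in (1.3).

At $p=0$ the right side of (1.3) is $\operatorname{Exp}(g(X)e_0)$. We have
$$y^{-1}\rho(q_c)\rho(t_c)=1+\Bigl(y-1+\frac{y^{-1}-1}{qt}\Bigr)g(q_c)g(t_c).$$
By Lemma 2.1 the same substitution turns $e_0$ into
$$r+\sum_{i=1}^r\frac{(1-u)q^it^{r-i}+(1-u^{-1})q^{r-i}t^i}{(1-q^r)(1-t^r)}.$$
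This yields the product of Conjecture 8.1. ∎

## 3. Proof of the elliptic formula

Let $r\ge2$, and write $Z_\omega$ for the left side of (1.3). We first show that $Z_\omega$ does not depend on $\omega$. We then evaluate each coefficient at a core chosen for the purpose.

*3.1. Cores and charges.* The facts in this subsection are standard [JK81, §2.7; GKS90]. The elements of $S(\lambda)=\{\lambda_k-k:k\ge1\}$ are called *beads*, and the other integers *gaps*. The boxes of $\lambda$ correspond to the pairs formed by a gap and a larger bead. The hook length is the difference of the pair. The arm and the leg count the gaps and the beads, respectively, that lie strictly between its two members. Adding the box $(i,j)$ moves a bead from $i-j-1$ to $i-j$.

The $c$-th *runner* is $S_c=\{k:c+rk\in S(\lambda)\}$, and $k$ is called the *level* of the position $c+rk$. There are a unique partition $\nu^c$ and a unique integer $\kappa_c$, the *charge*, such that $S_c=S(\nu^c)+\kappa_c$. Note that $\kappa_{-1}=\kappa_{r-1}+1$.

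The vector $(\kappa_0,\dots,\kappa_{r-1})$ depends only on the $r$-core of $\lambda$, and identifies the $r$-cores with the integer vectors of sum zero. The map $\lambda\mapsto(\nu^0,\dots,\nu^{r-1})$ is a bijection from $\mathcal P_\omega$ onto $\mathcal P^r$. The boxes with $r\mid h_v$ are the pairs lying on one runner. They correspond to the boxes of the $\nu^c$, and there are $(|\lambda|-|\omega|)/r$ of them.

*3.2. Ruijsenaars' identity.* Take $0<|p|<1$ and $q,t,y$ generic. From $\phi(pz)=y^{-1}\phi(z)$ we get
$$\Phi(pz)=\Phi(z)=\Phi(qt/z).\tag{3.1}$$
The poles of $\Phi$ are simple and lie at $1$ and $qt$, modulo $p^{\mathbb Z}$. Put
$$R_k(z_1,\dots,z_n)=\sum_{\substack{I\subset\{1,\dots,n\}\\|I|=k}}\ \prod_{i\in I,\ j\notin I}\Phi(z_j/z_i).$$
The following identity is due to Ruijsenaars [Ru87]. We include the usual proof.

**Lemma 3.1.** *For $0\le k\le n$ we have $R_k=R_{n-k}$.*

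*Proof.* We use induction on $n$ and may assume $0<k<n$. The difference $\Delta=R_k-R_{n-k}$ is symmetric, and elliptic in each variable. Its poles are at most simple and lie along $z_j=z_i$ and $z_j=qtz_i$, modulo $p^{\mathbb Z}$. Symmetry excludes a simple pole along $z_j=z_i$.

Along $z_2=qtz_1$ only the terms with $1\in I$ and $2\notin I$ are singular. On this locus $\Phi(z_2/z_i)=\Phi(z_i/z_1)$ by (3.1). So the residue of $R_k$ is the residue of $\Phi(z_2/z_1)$ multiplied by
$$R_{k-1}(z_3,\dots,z_n)\prod_{j>2}\Phi(z_j/z_1).$$
By induction $R_{n-k}$ has the same residue.

Hence $\Delta$ has no poles and is constant. Inverting all the $z_i$ exchanges $R_k$ and $R_{n-k}$, so that $\Delta=-\Delta$. ∎

*3.3. Changing the core.* Give the box $(i,j)$ and the monomial $q^it^j$ the colour $i-j\bmod r$. Fix a colour $c\in\{0,\dots,r-1\}$. Call two partitions equivalent if they have the same boxes of the colours other than $c$.

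Adjacent boxes have different colours, so boxes of colour $c$ are added and removed independently of one another. Each equivalence class therefore has a smallest member $\mu$, which has no removable box of colour $c$. Let $z_1,\dots,z_n$ be the monomials $q^it^j$ of the addable boxes $(i,j)$ of $\mu$ of colour $c$. The class consists of the partitions $\mu_I$ obtained by adding the boxes indexed by a subset $I\subset\{1,\dots,n\}$.

Write $w(\lambda)=\sum_{(i,j)\in W_{L_r}(\lambda)}q^it^j$.

**Lemma 3.2.** *We have*
$$w(\mu_I)=w(\mu)+\sum_{i\in I,\ j\notin I}\Bigl(\frac{z_j}{z_i}+qt\,\frac{z_i}{z_j}\Bigr).$$

*Proof.* Let a bar denote the inversion of $q$ and $t$. For a partition $\lambda$ put $V=\sum_{(i,j)\in\lambda}q^it^j$. The sum of $q^it^j$ over all hook vectors of $\lambda$ equals
$$qtV+\bar V-(1-q)(1-t)V\bar V;\tag{3.2}$$
see [Na99, Chapter 5]. Now take $\lambda=\mu$ and put $K=1-(1-q)(1-t)V$. Summing row by row gives
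$$K=\sum_{(i,j)\text{ addable}}q^it^j\ -\ qt\sum_{(i,j)\text{ removable}}q^it^j.$$
So the part of $K$ of colour $c$ is $Y=z_1+\dots+z_n$.

Adding $J=\sum_{i\in I}z_i$ to $V$ increases (3.2) by
$$K\bar J+qt\bar KJ-(1-q)(1-t)J\bar J.$$
Neither $q$ nor $t$ has colour $0$. The part of colour $0$ of this increase is therefore $(Y-J)\bar J+qt(\bar Y-\bar J)J$. ∎

**Proposition 3.3.** *The series $Z_\omega$ does not depend on $\omega$.*

*Proof.* The term of $\lambda$ in (1.3) is the product of the factors $(X/y)^{1/2}\phi(q^it^j)$ over $(i,j)\in W_{L_r}(\lambda)$. By Lemma 3.2, the terms of the $\mu_I$ with $|I|=k$ add up to the term of $\mu$ multiplied by
$$X^{k(n-k)}R_k(z_1,\dots,z_n).$$
No pole is met here, because for $i\ne j$ the exponents of $q$ and $t$ in $z_j/z_i$ are nonzero and have opposite signs. By Lemma 3.1 this sum is unchanged when $k$ is replaced by $n-k$.

For $\mu$ we have $S_c\subset S_{c-1}$, and the difference has $n$ elements. Hence for $\mu_I$ with $|I|=k$,
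$$(\kappa_{c-1},\kappa_c)=\bigl(\kappa_c(\mu)+n-k,\ \kappa_c(\mu)+k\bigr),$$
while the other runners are those of $\mu$. Replacing $k$ by $n-k$ thus acts on the core by the involution $\sigma_c$ that exchanges $\kappa_{c-1}$ and $\kappa_c$. For $c=0$ this means $(\kappa_0,\kappa_{r-1})\mapsto(\kappa_{r-1}+1,\kappa_0-1)$. Summing over the equivalence classes gives $Z_\omega=Z_{\sigma_c\omega}$.

A nonempty core $\omega$ has a removable box, say of colour $c$. Then $\omega=\mu_I$ with $k=|I|>0$. Since $w(\omega)=0$, Lemma 3.2 forces $k=n$ and $w(\mu)=0$. So $\sigma_c\omega=\mu$ is a smaller core, and $Z_\omega=Z_\emptyset$ by induction. ∎

*Example 3.1.* Take $r=3$, $c=0$ and $\mu=(3,1,1)$, so that $(z_1,z_2,z_3)=(q^3,qt,t^3)$. The partitions $(4,1,1)$, $(3,2,1)$, $(3,1,1,1)$ have empty core. The partitions $(4,2,1)$, $(4,1,1,1)$, $(3,2,1,1)$ have core $(1)$. The two triples have the same total weight because $R_1=R_2$.

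*3.4. A core with distant charges.* Fix $M\ge1$ and let $\omega$ be the core with charges $\kappa_c=M(r-1-2c)$ for $0\le c<r$. Cores of this kind are known as Rouquier cores [CK02]. For the geometry behind the following computation see [Ku07; Ng09].

Let $\lambda\in\mathcal P_\omega$ satisfy $\sum_c|\nu^c|\le M$. The runner $S_c$ contains every level below $\kappa_c-M$, and no level from $\kappa_c+M$ on.

Consider a box of $\nu^c$ with arm $a'$, leg $l'$ and hook length $h'$. Its gap and its bead have levels in $[\kappa_c-M,\kappa_c+M-1]$. In this range the runners $0,\dots,c-1$ are full and the runners $c+1,\dots,r-1$ are empty. Each of these runners has $h'$ positions between the gap and the bead. The corresponding box of $\lambda$ therefore has
$$l=l'+ch',\qquad a=a'+(r-1-c)h'.$$
It follows that $q^{a+1}t^{-l}=q_c^{a'+1}t_c^{-l'}$. Hence, modulo $X^{M+1}$,
$$Z_\omega\equiv\prod_{c=0}^{r-1}\ \sum_{\nu\in\mathcal P}X^{|\nu|}\prod_{v\in\nu}\Phi(q_c^{a_v+1}t_c^{-l_v}).$$

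By Proposition 3.3 this congruence holds for every core and every $M$, so it is an equality. As $q_ct_c=qt$, the $c$-th factor is evaluated by Waelder's theorem with $(q_c,t_c)$ in place of $(q,t)$. The product of these $r$ evaluations is the right side of (1.3). Theorem 1.2 is proved. ∎

## 4. Proof of the Main Theorem

We multiply $q$ and $t$ by fractional powers of $p$ in (1.3) and let $p$ tend to $0$. Limits of this type are used in the theory of stable envelopes, where they single out the fixed loci of cyclic groups [AO21; KS22].

*4.1. Reduction to a fixed core.* When $N>n$, both sides of (1.2) modulo $x^{n+1}$ depend only on $L\cap[-n,n]^2$. Suppose that $L$ has infinite index. For a suitable $M$, the lattice $L+M\mathbb Z^2$ has index greater than $n$ and has the same points as $L$ in this square. So we may assume that $N$ is finite.

Then $L+\mathbb Z(1,1)=L_r$ for a unique $r\ge1$. The group $L_r/L$ is cyclic of order $m=N/r$, and is generated by $(1,1)$. Both $A$ and $B$ are multiples of $r$ and divisors of $N$. We prove the following stronger statement.

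**Theorem 4.1.** *For every $r$-core $\omega$ we have*
$$\sum_{\lambda\in\mathcal P_\omega}x^{|\lambda|}\prod_{(i,j)\in W_L(\lambda)}\rho(q^it^j)=\frac{x^{|\omega|}}{E(x^r)^r}\operatorname{Exp}F_L.$$

By §3.1 we have $\sum_\omega x^{|\omega|}/E(x^r)^r=1/E(x)$. The Main Theorem therefore follows by summing over $\omega$.

*4.2. The limit of the sum.* The vectors $(r,0)$ and $(1,1)$ form a basis of $L_r$. Choose an integer $k$ with $(r,0)\equiv k(1,1)\bmod L$. Let $\ell$ be the linear form on $\mathbb R^2$ with
$$\ell(r,0)=k/m,\qquad\ell(1,1)=1/m.$$
On $L_r$ it takes values in $\frac1m\mathbb Z$, and a vector of $L_r$ lies in $L$ exactly when its value is an integer.

**Lemma 4.2.** *Let $s$ be real, let $\zeta$ be a root of unity, and suppose that $z\in\mathbb C^*$ is not a root of unity. Then*
$$\lim_{\varepsilon\to0^+}\phi(z\varepsilon^{-s};\zeta\varepsilon)=\begin{cases}y^{s}\rho(\zeta^sz)&\text{if }s\in\mathbb Z,\\ y^{\lceil s\rceil}&\text{otherwise.}\end{cases}$$

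*Proof.* By quasi-periodicity the function equals $y^{\lceil s\rceil}\phi(z';\zeta\varepsilon)$, where $z'=z\zeta^{\lceil s\rceil}\varepsilon^{\lceil s\rceil-s}$. If $s\in\mathbb Z$, then $z'=\zeta^sz$. Otherwise both $z'$ and $\varepsilon/z'$ tend to $0$. ∎

Averaging over $d$-th roots selects the coefficients of $\mathcal E$ whose index is divisible by $d$. The logarithm of the right side of (1.3) is therefore
$$\sum_{n,d\ge1}\frac{X^{nd}}{nd}\sum_{P^d=p^n}\mathcal E(q^n,t^n,y^n;P).\tag{4.1}$$
In this form each coefficient of $X$ in (1.3) is an identity between meromorphic functions on $(\mathbb C^*)^3\times\{|p|<1\}$.

Take $q$ and $t$ multiplicatively independent and of modulus $1$. Such pairs are Zariski dense, so they suffice for Theorem 4.1. For $0<p<1$ substitute
$$q\mapsto qp^{-\ell(1,0)},\qquad t\mapsto tp^{-\ell(0,1)},\tag{4.2}$$
and let $p\to0$. No denominator vanishes in the process.

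At the two hook vectors of a box with $r\mid h_v$, the form $\ell$ takes values $s$ and $1/m-s$ with $s\in\frac1m\mathbb Z$. For such $s$ we have
$$\lceil s\rceil+\lceil1/m-s\rceil=1.$$
The powers of $y$ from Lemma 4.2 thus cancel the factor $y^{-1}$ in $\Phi$. Consequently the left side of (1.3) tends to
$$\sum_{\lambda\in\mathcal P_\omega}X^{(|\lambda|-|\omega|)/r}\prod_{(i,j)\in W_L(\lambda)}\rho(q^it^j).\tag{4.3}$$

*4.3. The limit of the product.* Let $G_d$ be the limit of $\frac1d\sum_{P^d=p}\mathcal E(q,t,y;P)$ after the substitution (4.2). It is computed in the next lemma. By (4.1), the series (4.3) equals $\operatorname{Exp}\sum_{d\ge1}X^dG_d$.

Write $D_L=\sum_{d\ge1}n_dx^{rd}$. The bracket $[\,\cdot\,]$ is $1$ if the enclosed condition holds and $0$ otherwise.

**Lemma 4.3.** *We have $n_{d+m}=n_d+r$. With $f=\lceil d/m\rceil-1$,*
$$y^{-f}G_d=r+(1-y)\bigl(rf-n_d+[A\mid rd]\,g(q^A)+[B\mid rd]\,g(t^B)\bigr)+[m\mid d]\,(1-y)^2C_L.$$

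*Proof.* For $0\le c\le r$ put $s_c=d\,\ell(r-c,-c)=d(k-c)/m$. The numbers $\ell(rd-j,-j)=(dk-j)/m$, for $0\le j\le rd$, run through $\frac1m\mathbb Z\cap[s_r,s_0]$. Hence:

- $n_d$ is the number of integers in the open interval $(s_r,s_0)$;
- $s_0$ is an integer if and only if $A\mid rd$;
- $s_r$ is an integer if and only if $B\mid rd$.

Replacing $d$ by $d+m$ adds $k$ to $s_0$ and $k-r$ to $s_r$. This proves the first assertion.

Write $P=\zeta\varepsilon$ with $\varepsilon=p^{1/d}$ and $\zeta^d=1$. The substitution (4.2) sends $q_c$ to $q_c\varepsilon^{-s_c}$. By Lemma 4.2 the $c$-th term of $\mathcal E$ tends to
$$y^{f_c}\ \rho(\zeta^{s_c}q_c)^{[s_c\in\mathbb Z]}\ \rho(\zeta^{-s_{c+1}}q_{c+1}^{-1})^{[s_{c+1}\in\mathbb Z]},\tag{4.4}$$
where a factor with exponent $0$ is omitted. The exponent $f_c=\lceil s_c\rceil-\lfloor s_{c+1}\rfloor-1$ counts the integers in the open interval $(s_{c+1},s_c)$, which has length $d/m$.

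*First case: $m\nmid d$.* No two consecutive $s_c$ are integers. We have $f_c\in\{f,f+1\}$, and $f_c=f$ whenever $s_c$ or $s_{c+1}$ is an integer.

If $s_c\in\mathbb Z$, the average over $\zeta$ of $g((\zeta^{s_c}q_c)^{\pm1})$ is $g(q_c^{\pm j_c})$. Here $j_c$ is the least $j>0$ with $d\mid js_c$, that is, with $j(r-c,-c)\in L$. The average of (4.4) is thus $y^f(1+(1-y)\gamma_c)$, where
$$\gamma_c=f-f_c+[s_c\in\mathbb Z]\,g(q_c^{j_c})+[s_{c+1}\in\mathbb Z]\,g(q_{c+1}^{-j_{c+1}}).$$

In the sum of the $\gamma_c$, each integer $s_c$ with $0<c<r$ contributes $g(z)+g(1/z)=-1$. These integers, together with those counted by the $f_c$, are all the integers in $(s_r,s_0)$. Moreover $q_0^{j_0}=q^A$ and $q_r^{-j_r}=t^B$. Therefore
$$\sum_c\gamma_c=rf-n_d+[A\mid rd]\,g(q^A)+[B\mid rd]\,g(t^B),$$
as required.

*Second case: $m\mid d$.* All the $s_c$ are integers, all the $f_c$ equal $f$, and $n_d=rf+r-1$. The sum of the terms (4.4) is obtained from $y^f\sum_c\rho(q_c)\rho(t_c)$ by multiplying each monomial $q^it^j$, $(i,j)\in L_r$, by $\zeta^{d\ell(i,j)}$.

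Lemma 2.1 expresses $\sum_c\rho(q_c)\rho(t_c)$ as a power series in $q$ and $t$. Averaging over $\zeta$ keeps exactly the monomials with $(i,j)\in L$. This replaces $g(q^r)$, $g(t^r)$, $C_{L_r}$ by $g(q^A)$, $g(t^B)$, $C_L$, and gives the stated formula. ∎

*4.4. Conclusion of the proof.* Put $X=x^r$. Lemma 4.3 shows that $G_{d+m}=yG_d$, whence
$$\sum_{d\ge1}x^{rd}G_d=\frac1{1-yx^N}\sum_{d=1}^mx^{rd}G_d.$$
In the last sum $f=0$. We have
$$\sum_{d=1}^m[A\mid rd]\,x^{rd}=(1-x^N)g(x^A),$$
and likewise with $B$ or $r$ in place of $A$. The relation $n_{d+m}=n_d+r$ gives
$$\sum_{d=1}^mn_dx^{rd}=(1-x^N)D_L-rx^Ng(x^r).$$
Consequently
$$\sum_{d=1}^m\bigl(r-(1-y)n_d\bigr)x^{rd}=r(1-yx^N)g(x^r)-(1-y)(1-x^N)D_L.$$
Collecting the terms, we obtain $\sum_{d\ge1}x^{rd}G_d=r\,g(x^r)+F_L$. Since $\operatorname{Exp}(r\,g(x^r))=E(x^r)^{-r}$, this proves Theorem 4.1 and the Main Theorem. ∎

## 5. The coloured formula

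*5.1. Statement.* Let $L$ have finite index. The *colour* of a box is now its class in $\mathbb Z^2/L$. Take one variable $x_c$ for each colour, and let $\mathbf x^\lambda$ be the product of the variables attached to the boxes of $\lambda$. Write $(i^j)$ for the rectangle with $j$ rows of length $i$, and put
$$X=\prod_cx_c,\qquad U=\sum_{j=1}^{N/A}\mathbf x^{(A^j)},\qquad U'=\sum_{i=1}^{N/B}\mathbf x^{(i^B)},$$
$$Z=\sum_{\lambda\in\mathcal P}\mathbf x^\lambda\prod_{(i,j)\in W_L(\lambda)}\rho(q^it^j).$$

**Theorem 5.1.** *We have $Z=\Pi\cdot\sum_{\lambda\in\mathcal P}\mathbf x^\lambda y^{d_L(\lambda)}$, where*
$$\Pi=\operatorname{Exp}\Bigl(\frac{1-y}{1-yX}\bigl((1-y)XC_L+U\,g(q^A)+U'g(t^B)\bigr)\Bigr).$$

Thus the entire dependence on $q$ and $t$ is still an explicit product. For example, when $A=B=N$ we have $U=U'=X$, and the limit of §2.1 gives
$$\sum_{\lambda\in\mathcal P}\mathbf x^\lambda\prod_{(i,j)\in W_L(\lambda)}\Bigl(1+\frac z{i-j}\Bigr)=E(X)^{z^2/N}\sum_{\lambda\in\mathcal P}\mathbf x^\lambda.$$

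We evaluate the factor $\sum\mathbf x^\lambda y^{d_L(\lambda)}$ only through its specializations in Corollary 1.4 and Theorem 4.1. We have no closed form for it with independent $x_c$. In particular we do not determine the "balanced" series of [GLM10; BZ15; Ga26], which consists of its terms that are powers of $X$.

*5.2. Separation of the variables.* The next lemma is an equivariant version of the decomposition by supports used in [GLM10].

**Lemma 5.2.** *We have $Z=Z_1Z_2Z_3$, where the three series have constant term $1$, $Z_1$ is independent of $t$, $Z_2$ is independent of $q$, and $Z_3$ involves the $x_c$ only through $X$.*

*Proof.* We use the equivariant motivic Chern class [AMSS24, §4; FRW21]. Let $V$ be a smooth quasi-projective $T$-variety. Every equivariant morphism $\pi:M\to V$ from a quasi-projective $T$-variety has a class in $K^T(V)[y]$ with the following two properties. The class is additive when $M$ is split into an invariant closed subvariety and its complement. It equals $\sum_k(-y)^k[R\pi_*\Omega_M^k]$ when $M$ is smooth and $\pi$ is proper.

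Call an affine $T$-variety $S$ a *cone* if its coordinate ring has generators with characters $q^it^j$, where $i,j\ge0$ and $(i,j)\ne(0,0)$. Such generators embed $S$ in a linear space $V$. For an equivariant map $M\to S$, let $\chi(M\to S)\in\mathbb Q(q,t)[y]$ be the Hilbert series of its class. If $M$ is smooth and proper over $S$, then
$$\chi(M\to S)=\sum_{k,n}(-y)^k(-1)^n\operatorname{char}H^n(M,\Omega_M^k).\tag{5.1}$$

By equivariant compactification and resolution of singularities, every $M\to S$ is, modulo additivity, an integer combination of proper maps with smooth source. So $\chi$ is determined by (5.1) and additivity. It has the following properties.

(a) It is multiplicative on products, and it is unchanged by composition with a finite equivariant map of cones. Both statements are clear for (5.1).

(b) A bijective equivariant morphism $M'\to M$ does not change $\chi$. Indeed, such a morphism is an isomorphism over a dense invariant open set, and we conclude by Noetherian induction.

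(c) If the characters of $\mathbb C[S]$ do not involve $t$, then $\chi(M\to S)$ is independent of $t$. The same holds for $q$.

To prove (c) we may assume that $M$ is smooth and proper over $S$. The groups in (5.1) are finitely generated $\mathbb C[S]$-modules, so $\chi$ is a Laurent polynomial in $t$ over $\mathbb Q(q)[y]$. The localization formula [Th92] writes $\chi$ as a sum of integrals over the compact components of $M^T$. In these integrals $t$ enters only through factors $\rho(q^it^je^\gamma)$, where $(i,j)\ne(0,0)$ and $\gamma$ is a Chern root of the conormal bundle. Such factors have finite limits as $t\to0$ and as $t\to\infty$. The Laurent polynomial is therefore constant in $t$.

For a monomial $u$ of degree $n$ in the $x_c$, let $H_u$ be the open and closed subset of $\mathrm{Hilb}^n(\mathbb C^2)^\Gamma$ formed by the subschemes whose coordinate ring has colour content $u$. It is smooth, and proper over the cone $\mathrm{Sym}^n\mathbb C^2$. By localization and §2.2, $\chi(H_u\to\mathrm{Sym}^n\mathbb C^2)$ is the coefficient of $u$ in $Z$.

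The plane is the union of four $T$-orbits $O$. Let $H_u(O)$ be the reduced locus of the subschemes in $H_u$ that are supported on $O$. It maps to the cone of cycles supported on the closure of $O$. Let $Z_O$ be the generating series of the values of $\chi$ on these maps. Taking unions of subschemes is a bijective morphism
$$\coprod_{\prod u_O=u}\ \prod_OH_{u_O}(O)\longrightarrow H_u,$$
and addition of cycles is a finite map. By (a) and (b) we get $Z=\prod_OZ_O$.

By (c), the factor of the origin is independent of $q$ and $t$, and the factor of each axis is independent of one of them. On the open orbit both coordinates are invertible, so all colours occur equally often in an invariant subscheme. The factor of that orbit is therefore a series in $X$. ∎

*5.3. The value at $t=0$.* The coefficients of $Z$ and $\Pi$ are regular at $t=0$. We use the removal of columns introduced by Walsh and Warnaar [WW20, §6].

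**Lemma 5.3.** *The value of $Z/\Pi$ at $t=0$ is independent of $q$.*

*Proof.* If $\lambda$ has $m_j$ columns of height $j$, its term in $Z$ at $t=0$ is
$$\mathbf x^\lambda y^{d_L(\lambda)}\prod_{j\ge1}\prod_{i=1}^{\lfloor m_j/A\rfloor}\rho(q^{Ai}).$$

Put $b=N/A$. The projection of $L$ to the second coordinate is $b\mathbb Z$. Insert $A$ adjacent columns of height $j$ into $\lambda$. This multiplies $\mathbf x^\lambda$ by $\mathbf x^{(A^j)}$. Each old box keeps its leg, and keeps its arm modulo $A$. For each $l<j$ there are $A$ new boxes with leg $l$, and their arms are consecutive. Exactly one of them has $(a+1,-l)\in L$ if $b\mid l$, and none has otherwise.

Hence the insertion multiplies $\mathbf x^\lambda y^{d_L(\lambda)}$ by
$$u_j=y^{\lfloor(j-1)/b\rfloor}\,\mathbf x^{(A^j)}.$$
A rectangle of width $A$ and height $b$ contains every colour once. So $u_{j+b}=yXu_j$ and $\sum_ju_j=U/(1-yX)$.

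Every partition arises uniquely, by such insertions, from a partition with all $m_j<A$. Up to a factor independent of $q$, the value of $Z$ at $t=0$ is thus
$$\prod_{j\ge1}\sum_{k\ge0}u_j^k\prod_{i=1}^k\rho(q^{Ai})=\operatorname{Exp}\frac{\rho(q^A)\,U}{1-yX},$$
by the $q$-binomial theorem. This is $\operatorname{Exp}(U/(1-yX))$ times the value of $\Pi$ at $t=0$. ∎

*5.4. Proof of Theorem 5.1.* Let $Q=\log(Z/\Pi)$. By Lemma 5.2 and the form of $\Pi$, the series $\partial_q\partial_tQ$ involves the $x_c$ only through $X$. It is therefore determined by its specialization at $x_c=x$ for all $c$.

Under this specialization $U=(1-x^N)g(x^A)$ and $U'=(1-x^N)g(x^B)$, and the Main Theorem shows that $Q$ becomes independent of $q$ and $t$. Hence $\partial_q\partial_tQ=0$.

So $\partial_qQ$ can be computed at $t=0$, where it vanishes by Lemma 5.3. Conjugating the partitions and exchanging the two coordinates of $L$ gives $\partial_tQ=0$ in the same way. Finally let $t$ and then $q$ tend to $0$. Then $\Pi$ tends to $1$ and $Z$ tends to $\sum_\lambda\mathbf x^\lambda y^{d_L(\lambda)}$. ∎

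## 6. The elliptic weight for other lattices

Suppose that $A=B=N<\infty$, which means that $\Gamma$ contains no reflection. The right side of (1.2) is then a series independent of $q$ and $t$, multiplied by a series in $x^N$. By Theorem 1.2 the same is true for $L_r$ when $\rho$ is replaced by $\phi$. No other lattice of this class has that property.

**Proposition 6.1.** *Let $A=B=N<\infty$ and $(1,1)\notin L$. For some $h<N$, the coefficient of $x^h$ in*
$$\sum_{\lambda\in\mathcal P}x^{|\lambda|}\prod_{(i,j)\in W_L(\lambda)}\phi(q^it^j)$$
*depends on $q$ and $t$.*

*Proof.* As $(1,0)$ generates $\mathbb Z^2/L$, we have $(k,-1)\in L$ for some $0\le k<N$. The hypotheses exclude $k=0$ and $k=N-1$. So the lowest exponent $h$ in $D_L$ is less than $N$.

Among the partitions of $h$, only the corner box of a hook shape can have a hook vector in $L$, and it has at most one. The coefficient of $x^h$ is therefore an integer plus the sum of $\phi(z)+\phi(1/z)$ over the monomials $z=q^it^{-j}$ with $(i,-j)\in L$, $i,j\ge1$ and $i+j=h$. The coefficient of $p$ in $\phi(z)+\phi(1/z)$ is
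$$(1-y)(y-y^{-1})(z+1+z^{-1}),$$
and these terms cannot cancel. ∎
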